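# On the point transformations for the second order differential equations: four invariants without syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations $y''=P+3Qy'+3R(y')^2+S(y')^3$ in general position are studied up to point transformations. Four rational differential invariants are constructed that solve the equivalence problem for generic equations and are bound by no relations. The corresponding canonical form is written explicitly in terms of two arbitrary functions of two variables. These four invariants freely generate the field of all rational differential invariants. A unique normal form is also obtained at every point of general position.

## 1. Introduction.

The subject of this paper is the equation
$$y''=P(x,y)+3\,Q(x,y)\,y'+3\,R(x,y)\,(y')^2+S(x,y)\,(y')^3\tag{1.1}$$
with real smooth coefficients. An invertible change of variables
$$\tilde x=\tilde x(x,y),\qquad \tilde y=\tilde y(x,y)\tag{1.2}$$
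turns it into an equation of the same kind. The *problem of equivalence* asks when two given equations are related in this way. It goes back to Liouville [1], Tresse [2] and Cartan [3].

Dmitrieva and Sharipov [4] solved this problem in *general position*, where the relative invariant $F$ recalled below is nonzero. They build an infinite sequence of scalar invariants and take the first two independent ones as new variables. The resulting equation is the canonical form in their Theorem 3.1. Later Yumaguzhin [5] found generators of the algebra of invariants together with their syzygies, and Bagderina [6] gave another basis, which is compared with [4] in [7]. The most recent solution known to us, by Yumaguzhin [8], uses six invariants: two of order four serve as variables, and the other four are the coefficients of the equation in these variables.

The four coefficients of such a canonical form cannot be chosen at will. They must satisfy two nonlinear partial differential equations, which say that the chosen invariants equal the variables. These constraints are left unsolved in [4] and [8]. Tresse's count of $2(n-1)$ invariants of pure order $n\geq4$ (see [9]) suggests that only two functions of two variables are essential. The normal form of Kossovskiy and Zaitsev [10], applied to (1.1), does contain two free functions. However, it depends on a marked point, a direction and five parameters, it is found by integration, and its functions are not differential invariants of (1.1).

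Our main goal is to remove the constraints. We construct four rational invariants $J_1,J_2,J_3,J_4$ with the following properties.

- They solve the equivalence problem for generic equations, without integration.
- The functions $J_3=h(J_1,J_2)$ and $J_4=k(J_1,J_2)$ are arbitrary, apart from explicit inequalities. The equation is recovered from them by differentiation and arithmetic operations (Theorem 3.2).
- Together with the derivatives with respect to $J_1,J_2$, they generate the field of all rational invariants with no syzygies. Three invariants cannot generate it in this way (Theorems 4.1 and 4.2).

Equations with $F\neq0$ that are not generic are covered by a unique normal form at a marked point (Theorem 3.4).

## 2. Point transformations.

Letter subscripts denote partial derivatives. We take from [4] the quantities
$$\begin{aligned}A&=P_{yy}-2Q_{xy}+R_{xx}+2PS_x+SP_x-3PR_y-3RP_y-3QR_x+6QQ_y,\\ B&=S_{xx}-2R_{xy}+Q_{yy}-2SP_y-PS_y+3SQ_x+3QS_x+3RQ_y-6RR_x,\end{aligned}\tag{2.1}$$
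$$F^5=ABA_y+ABB_x-A^2B_y-B^2A_x-PB^3+3QAB^2-3RA^2B+SA^3.\tag{2.2}$$
We use the following classical fact about them.

**Lemma 2.1** ([1]; see [4, Section 2]). *The tensor $(A\,dx+B\,dy)\otimes(dx\wedge dy)$ and the condition $F\neq0$ are preserved by the transformations (1.2).*

We say that a vector has the *Liouville direction* if $A\,dx+B\,dy$ vanishes on it.

It is convenient to write (1.1) in a moving frame. Let $e_1,e_2$ be pointwise independent vector fields, and let
$$[e_1,e_2]=\mu\,e_1+\nu\,e_2.\tag{2.3}$$
Parametrize a solution curve transversal to $e_2$ so that its velocity is $e_1+q\,e_2$. The equation then reads
$$\dot q=a_0+a_1q+a_2q^2+a_3q^3.\tag{2.4}$$
For the frame $\partial_x,\partial_y$ this holds with $(a_0,a_1,a_2,a_3)=(P,3Q,3R,S)$ and $\mu=\nu=0$. We need two changes of frame. Below, $e_i\ln f$ stands for $(e_if)/f$ whatever the sign of $f$.

Under a *scaling* $\tilde e_1=fe_1$, $\tilde e_2=ge_2$, the velocity is multiplied by $f$ and $\tilde q=fq/g$. Differentiating $\tilde q$ and using (2.3) and (2.4), we get
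$$\begin{aligned}\tilde a_0&=f^2a_0/g,&\tilde a_1&=f\,\bigl(a_1+e_1\ln(f/g)\bigr),\\ \tilde a_3&=g^2a_3/f,&\tilde a_2&=g\,\bigl(a_2+e_2\ln(f/g)\bigr),\\ \tilde\mu&=g\,(\mu-e_2\ln f),&\tilde\nu&=f\,(\nu+e_1\ln g).\end{aligned}\tag{2.5}$$
Locally every frame is a scaling of a coordinate frame: take first integrals of $e_2$ and $e_1$ as coordinates. Hence (2.4) is valid in every frame. Conversely, a frame and any four functions $a_i$ define an equation (1.1).

Under a *shear* $\tilde e_1=e_1$, $\tilde e_2=e_2+te_1$, we have $1/\tilde q=1/q-t$, and the velocity is multiplied by $1+t\tilde q$. The new right hand side of (2.4) is therefore
$$\sum_{i=0}^3a_i\,\tilde q^{\,i}(1+t\tilde q)^{3-i}+\tilde q^{\,2}\,(\tilde e_1t+\tilde q\,\tilde e_2t).$$
This gives
$$\begin{aligned}\tilde a_0&=a_0,&\tilde a_2&=a_2+2ta_1+3t^2a_0+e_1t,\\ \tilde a_1&=a_1+3ta_0,&\tilde a_3&=a_3+ta_2+t^2a_1+t^3a_0+\tilde e_2t,\\ \tilde\nu&=\nu,&\tilde\mu&=\mu+e_1t-t\nu.\end{aligned}\tag{2.6}$$

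For $a_0\neq0$ we introduce the quantities
$$\begin{gathered}N=2a_1+\nu-e_1\ln a_0,\qquad r=a_2-\mu-e_2\ln a_0,\\ \tau=a_0r,\qquad m=\tfrac13(e_1r-\nu r)+2a_0a_3,\qquad s=m^2/a_0.\end{gathered}\tag{2.7}$$
If moreover $\tau m\neq0$, we put
$$\lambda=e_2\ln\tau+2\mu,\qquad \kappa=e_1\ln s-3\nu.\tag{2.8}$$

Substitute (2.5) into these formulas, using $\ln\tilde a_0=\ln a_0+2\ln f-\ln g$. The derivatives of $f$ and $g$ cancel in $N$ and $r$. In $m$ the term $fr\,e_1g$ coming from $\tilde e_1\tilde r$ cancels against the same term in $\tilde\nu\tilde r$. In $\lambda$ and $\kappa$ the derivatives of $f$ and $g$ cancel against those in $\tilde\mu$ and $\tilde\nu$. Together with (2.6), this proves the next lemma.

**Lemma 2.2.** *A scaling multiplies $N,\ r,\ \tau,\ m,\ s,\ \lambda,\ \kappa$ by $f,\ g,\ f^2,\ fg,\ g^3,\ g,\ f$ respectively. A shear preserves $a_0$ and replaces $N$ by $N+6ta_0$.*

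## 3. Case of general position.

Let $F\neq0$. Then $(A,B)\neq(0,0)$, and after interchanging $x$ and $y$ if necessary we may assume $B\neq0$. Put $z=-A/B$ and take the frame $e_1=\partial_x+z\,\partial_y$, $e_2=\partial_y$. Its first vector has the Liouville direction. Here $q=y'-z$, so that
$$\begin{gathered}a_0=P+3Qz+3Rz^2+Sz^3-z_x-zz_y,\\ a_1=3Q+6Rz+3Sz^2-z_y,\qquad a_2=3R+3Sz,\qquad a_3=S,\\ \mu=0,\qquad\nu=-z_y.\end{gathered}\tag{3.1}$$
Comparison with (2.2) shows that $a_0=-F^5/B^3\neq0$. By Lemma 2.2, exactly one shear makes $N$ vanish, namely the one with
$$t=-\frac{N}{6a_0}.\tag{3.2}$$

**Definition 3.1.** A frame is *adapted* if $e_1$ has the Liouville direction and $N=0$. Coordinates are *adapted* if the frame $\partial_x,\partial_y$ is adapted.

Every frame whose first vector has the Liouville direction arises from the frame of (3.1) by a shear followed by a scaling. Thus adapted frames exist and are unique up to scaling. Adapted coordinates exist locally and are unique up to changes $x=\varphi(\tilde x)$, $y=\psi(\tilde y)$.

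Now consider any equation (1.1) for which $P\neq0$ and $N=0$ in the coordinate frame. We do not yet assume $A=0$. The formulas (2.7) become
$$P_x=6PQ,\qquad \tau=3PR-P_y,\qquad m=R_x-2Q_y+2PS.\tag{3.3}$$
From them we find
$$\begin{aligned}m_x&=R_{xx}-2Q_{xy}+2PS_x+2SP_x,\\ -3Qm&=-3QR_x+6QQ_y-SP_x,\\ -\tau_y&=P_{yy}-3PR_y-3RP_y.\end{aligned}$$
Adding these lines and comparing with (2.1), we obtain the identity on which the paper rests:
$$A=m_x-3Qm-\tau_y.\tag{3.4}$$

If $\tau m\neq0$, then $\lambda=\tau_y/\tau$ and $\kappa=2m_x/m-6Q$, so (3.4) says $2A=m\kappa-2\tau\lambda$. By Lemma 2.2, a scaling multiplies both $m\kappa$ and $\tau\lambda$ by $f^2g$. This gives a statement valid in any frame.

**Lemma 3.1.** *Suppose that $a_0\neq0$, $N=0$ and $\tau m\neq0$ in some frame. Then $e_1$ has the Liouville direction if and only if*
$$m\kappa=2\tau\lambda.\tag{3.5}$$

In adapted coordinates $A=0$ and $F^5=-PB^3$. Changing the sign of $y$ if necessary, we may write $P=p^2$ with $p>0$. Put $\sigma=m/p$. Solving (3.3) for $Q,R,S$, we bring the equation to the form
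$$y''=p^2+\frac{p_x}{p}\,y'+\Bigl(\frac{\tau}{p^2}+\frac{2p_y}{p}\Bigr)(y')^2+\Bigl(\frac{\sigma}{2p}-\frac1{6p^2}\Bigl(\frac{\tau}{p^2}\Bigr)_{\!x}\Bigr)(y')^3.\tag{3.6}$$
By (3.4), the condition $A=0$ becomes
$$p\,\sigma_x=\tau_y.\tag{3.7}$$
All these steps are reversible, and we have proved the following theorem.

**Theorem 3.1.** *Near any point where $F\neq0$, the equation (1.1) can be brought to the form (3.6) with $p,\sigma,\tau$ satisfying (3.7). Conversely, every solution of (3.7) with $p>0$ and $B\neq0$ gives an equation (3.6) in general position, written in adapted coordinates.*

The relation (3.7) contains no derivatives of $p$, so for $\sigma_x\neq0$ it can be solved algebraically. We apply this reduction in three cases:

1. the equation is generic in the sense defined below;
2. the equation has an infinitesimal point symmetry;
3. nothing is assumed except $F\neq0$ at a marked point.

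**Case 1.** In an adapted frame we set
$$J_1=\frac{\lambda^3}{s},\qquad J_2=\frac{(e_1J_1)^2}{\tau},\qquad J_3=\frac{e_1J_2}{e_1J_1},\qquad J_4=\frac{e_2J_2}{e_2J_1}.\tag{3.8}$$
By Lemma 2.2 these quantities do not change under scalings. Hence they are scalar invariants of (1.1).

They are computed in the original variables by (3.1), (3.2), (2.6), (2.7) and (2.8). So they are rational functions of $P,Q,R,S$ and their derivatives. The quantities $z,a_0,t,\tau$ involve derivatives of order at most $2,3,4,5$ respectively, and $m,\lambda$ of order at most $6$. Therefore $J_1,J_2,J_3,J_4$ have orders at most $6,7,8,8$.

**Definition 3.2.** The equation (1.1) is *generic* in a domain if at all its points
$$F\neq0,\qquad \tau m\lambda\neq0,\qquad (e_1J_1)(e_2J_1)\neq0,\qquad dJ_1\wedge dJ_2\neq0.\tag{3.9}$$

Let the equation be generic. Take $u=J_1$ and $v=J_2$ as local variables, and write $J_3=h(u,v)$, $J_4=k(u,v)$. By (3.8), (3.9) and (3.5) we have $uv\neq0$, $h\neq k$ and $\kappa\neq0$. Scale the adapted frame so that $e_1u=e_2u=1$. Then
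$$e_1=\partial_u+h\,\partial_v,\qquad e_2=\partial_u+k\,\partial_v.\tag{3.10}$$
The commutator of these fields is $(e_1k-e_2h)\,\partial_v$, whence
$$\mu=-\nu=w,\qquad w=\frac{e_1k-e_2h}{h-k}.\tag{3.11}$$

All the remaining quantities can now be found one after another. We use in turn $J_2=v$, the definition of $\lambda$, $J_1=u$, the definition of $\kappa$, and (3.5):
$$\tau=\frac1v,\quad \lambda=2w-\frac kv,\quad s=\frac{\lambda^3}{u},\quad \kappa=3\,e_1\ln\lambda+3w-\frac1u,\quad m=\frac{2\lambda}{v\kappa}.\tag{3.12}$$
Then the formulas (2.7) with $N=0$ give
$$\begin{gathered}a_0=\frac{4u}{v^2\kappa^2\lambda},\qquad r=\frac1{v\,a_0},\qquad a_1=\frac{w+e_1\ln a_0}{2},\\ a_2=r+w+e_2\ln a_0,\qquad a_3=\frac{3m-e_1r-wr}{6a_0}.\end{gathered}\tag{3.13}$$

It remains to pass from $q$ to $v'=dv/du$. By (3.10) we have $\dot u=1+q$ and $v'=(h+qk)/(1+q)$, so that
$$\frac1{1+q}=\frac{v'-k}{h-k},\qquad \frac q{1+q}=\frac{h-v'}{h-k}.$$
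Differentiating the expression for $v'$ and applying (2.4), we get the *canonical form*
$$v''=\frac{(v'-k)(h_u+h_vv')+(h-v')(k_u+k_vv')}{h-k}-\sum_{i=0}^3a_i\,\frac{(h-v')^i\,(v'-k)^{3-i}}{(h-k)^2}.\tag{3.14}$$
Its coefficients are rational in $u$, $v$ and the derivatives of $h,k$ of order at most three.

**Definition 3.3.** A pair of functions $h(u,v)$, $k(u,v)$ is *admissible* if $uv(h-k)\neq0$, the quantities $\lambda$ and $\kappa$ in (3.12) do not vanish, and the quantity $B$ of the equation (3.14) does not vanish.

**Theorem 3.2.**

*(a) Near each point of its domain, a generic equation is brought to the form (3.14) by the transformation $u=J_1$, $v=J_2$. The pair $h=J_3$, $k=J_4$ is admissible.*

*(b) For every admissible pair $h,k$ the equation (3.14) is generic, and its invariants are $J_1=u$, $J_2=v$, $J_3=h$, $J_4=k$.*

*(c) A point transformation takes one generic equation to another if and only if it takes the four invariants (3.8) of the first to those of the second.*

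*Thus the equivalence classes of germs of generic equations are in one-to-one correspondence with the germs of admissible pairs.*

*Proof.* In (a) only the inequality $B\neq0$ remains to be checked. The vector $e_1$ of (3.10) has the Liouville direction, so $A+hB=0$. Since $(A,B)\neq(0,0)$, we get $B\neq0$.

To prove (b), start from an admissible pair and define the equation by (3.10)–(3.14). We compute the quantities (2.7) and (2.8) for this equation in the frame (3.10).

The formula for $a_1$ gives $N=0$. The formula for $a_2$ shows that $r$ has the value written in (3.13), so $\tau=1/v$. The formula for $a_3$ shows that $m$ has the value written in (3.12). Hence
$$s=\frac{m^2}{a_0}=\frac{4\lambda^2}{v^2\kappa^2}\cdot\frac{v^2\kappa^2\lambda}{4u}=\frac{\lambda^3}{u}.$$
It follows that the quantities (2.8) coincide with $\lambda$ and $\kappa$ from (3.12). They satisfy $m\kappa=2\lambda/v=2\tau\lambda$, so by Lemma 3.1 the vector $e_1$ has the Liouville direction.

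Pass to coordinates in which $e_1,e_2$ are proportional to $\partial_x,\partial_y$. There $A=0$. Also $P\neq0$ because $a_0\neq0$, and $B\neq0$ by admissibility and Lemma 2.1. Therefore $F^5=-PB^3\neq0$, and the frame (3.10) is adapted. Now (3.8) gives
$$J_1=\lambda^3/s=u,\qquad J_2=1/\tau=v,\qquad J_3=h,\qquad J_4=k.$$
All the inequalities (3.9) hold, which proves (b).

In (c), necessity is the invariance of (3.8). Conversely, let a transformation match the four invariants. Near corresponding points it is the identity in the variables $u,v$, and the two equations have the same $h$ and $k$. By (a) they coincide in these variables. $\square$

To see that the inequalities are consistent, consider the equation
$$y''=1+y\,(y')^2+\bigl(\tfrac x2+y\bigr)(y')^3.\tag{3.15}$$
Here $A=0$, $B=-1$, and the coordinates are adapted. We have $\tau=y$, $m=x+2y$, $\lambda=1/y$, and
$$J_1=\frac1{y^3(x+2y)^2},\quad J_2=\frac4{y^7(x+2y)^6},\quad J_3=\frac{3J_2}{J_1},\quad J_4=\frac{J_2}{J_1}\cdot\frac{7x+26y}{3x+10y}.$$
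The equation is generic for $x,y>0$, and by Theorem 3.2(a) it yields an admissible pair.

Definitions 3.2 and 3.3 only require the nonvanishing of finitely many rational functions of jets. So this example shows that *genericity holds outside a proper algebraic subset of the space of $8$-jets of equations, and admissibility holds outside a proper algebraic subset of the space of $5$-jets of pairs $h,k$.*

**Case 2.** Equations with functionally dependent invariants are reduced in [4] to equations whose coefficients depend on one variable, so they have a symmetry. Two of the coefficients are then left to be found from the differential systems (3.39)–(3.41) of that paper. Theorem 3.1 replaces these systems by at most one quadrature.

An infinitesimal symmetry $Z$ preserves both directions of the adapted frame. In adapted coordinates it therefore has the form $\xi(x)\,\partial_x+\eta(y)\,\partial_y$. Near each point of an open dense part of the set $Z\neq0$, one has $\xi\eta\neq0$, or $\eta\equiv0$, or $\xi\equiv0$. A change of adapted coordinates then makes $Z$ equal to $\partial_x-\partial_y$, $\partial_x$ or $\partial_y$.

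In the first subcase we achieve $P>0$ by changing the signs of both coordinates if necessary. The functions $p,\sigma,\tau$ depend only on $x+y$, and (3.7) becomes $\tau'=p\,\sigma'$.

In the second subcase a change of $y$ gives $P=1$ and $Q=0$. Then (3.4) gives $\tau_y=0$, and the equation is
$$y''=1+c\,(y')^2+\chi(y)\,(y')^3,\qquad B=-\chi'.\tag{3.16}$$

In the third subcase a change of $x$, and possibly of the sign of $y$, gives $P=1$ and $Q=0$. Then (3.4) gives $m_x=0$, and the equation is
$$y''=1+\chi(x)\,(y')^2+\bigl(c-\tfrac16\chi'(x)\bigr)(y')^3,\qquad B=-\tfrac16(\chi'''+4\chi\chi').\tag{3.17}$$

**Theorem 3.3.** *Let $F\neq0$ and let $Z$ be an infinitesimal point symmetry. Near each point of an open dense part of the set $Z\neq0$, the equation is equivalent to (3.16), to (3.17), or to (3.6) with $p,\sigma,\tau$ depending on $x+y$ and $\tau=\int p\,d\sigma$. The constant $c$ and the functions $\chi$, $p>0$, $\sigma$ are restricted only by $B\neq0$.*

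**Case 3.** Let $F\neq0$ at a point $O$. We assume nothing about the rank of the invariants near $O$. Take adapted coordinates with origin $O$. Under a change $x=\varphi(\tilde x)$, $y=\psi(\tilde y)$ fixing the origin, (2.5) and Lemma 2.1 give
$$\tilde P=\frac{(\varphi')^2}{\psi'}\,P,\qquad \tilde B=\varphi'\,(\psi')^2\,B.$$
We impose the conditions
$$\tilde P(\tilde x,0)=\tilde P(0,\tilde y)=1,\qquad \tilde B(0,0)=1.\tag{3.18}$$

Put $c=\varphi'(0)$. The conditions on $\tilde P$ are equivalent to the differential equations
$$\psi'=c^2P(0,\psi),\qquad \varphi'=c\,\sqrt{P(0,0)/P(\varphi,0)}.$$
For each $c\neq0$ they have a unique solution with $\varphi(0)=\psi(0)=0$. The last condition in (3.18) reads $c^5P(0,0)^2B(0,0)=1$, and it determines the real number $c$ uniquely.

We drop the tildes. The equation has the form (3.6), and (3.7) is solved by
$$\sigma(x,y)=\sigma_0(y)+\int_0^x\frac{\tau_y(\xi,y)}{p(\xi,y)}\,d\xi.\tag{3.19}$$
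The number $\sigma_0'(0)$ enters $B(0,0)$ only through the term $-PS_y$ of (2.1), with coefficient $-1/2$. So the condition $B(0,0)=1$ merely fixes this number. Together with the converse part of Theorem 3.1, this proves the next theorem.

**Theorem 3.4.** *At each point where $F\neq0$ there is exactly one germ of adapted coordinates centered at this point and satisfying (3.18). In these coordinates the equation is given by (3.6) and (3.19). The germs $p(x,y)$, $\tau(x,y)$, $\sigma_0(y)$ are arbitrary, except that $p(x,0)=p(0,y)=1$ and the value $\sigma_0'(0)$ is fixed by the other data. Two germs of equations in general position are equivalent if and only if their triples $(p,\tau,\sigma_0)$ coincide.*

## 4. The field of rational invariants.

Let $\mathcal K$ be the field of those real rational functions of $x,y$, the coefficients $P,Q,R,S$ and finitely many of their derivatives which are invariant under all transformations (1.2). For $I\in\mathcal K$ the *Tresse derivatives* $D_uI$ and $D_vI$ are defined by
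$$dI=(D_uI)\,dJ_1+(D_vI)\,dJ_2,$$
where $d$ is the total differential. They belong to $\mathcal K$, and on a generic equation they are the partial derivatives with respect to $u$ and $v$. Consider the invariants
$$J_1,\qquad J_2,\qquad D_u^iD_v^jJ_3,\qquad D_u^iD_v^jJ_4\qquad(i,j\geq0).\tag{4.1}$$

**Theorem 4.1.** *The invariants (4.1) are algebraically independent over $\mathbb R$, and they generate the field $\mathcal K$.*

*Proof.* Suppose that a polynomial in the invariants (4.1) is zero. Evaluate it on the equations (3.14). By Theorem 3.2(b), the same polynomial in $u$, $v$ and the derivatives of $h,k$ vanishes on the jets of all admissible pairs. These jets form a nonempty open set, so the polynomial is trivial.

Now let $I\in\mathcal K$ have order $n$. Invariance under translations shows that $I$ does not contain $x,y$ explicitly. Write $I=M_1/M_0$ with coprime polynomials $M_0,M_1$ in the $n$-jet of the coefficients.

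A given point transformation maps the $n$-jets at a point to the $n$-jets at its image by an invertible affine map, since the transformation rule for the coefficients is affine (see [4, formula (2.7)]). This map preserves $I$, and $M_0,M_1$ are coprime. Hence it multiplies $M_0$ by a nonzero constant, and the condition $M_0\neq0$ is invariant.

There are generic equations with $M_0\neq0$, and their canonical forms also have $M_0\neq0$. So we may substitute the coefficients of (3.14) into $I$. The result is a well defined rational function $\Phi$ of $u$, $v$ and the derivatives of $h,k$.

By Theorem 3.2(a) and the invariance of $I$, on every generic equation with $M_0\neq0$ the invariant $I$ equals $\Phi$ evaluated at (4.1). This is an equality of rational functions on a nonempty open set of jets, so it is an identity. $\square$

In other words, $\mathcal K$ is isomorphic as a differential field to the field $\mathbb R(u,v)\langle h,k\rangle$ of rational differential functions in two indeterminates $h(u,v)$, $k(u,v)$. The number of generators cannot be lowered.

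**Theorem 4.2.** *Let $K_1,K_2,K_3\in\mathcal K$ and $dK_1\wedge dK_2\neq0$. Then $K_1$, $K_2$, $K_3$ and all Tresse derivatives of $K_3$ with respect to $K_1,K_2$ generate a proper subfield of $\mathcal K$.*

*Proof.* Let $\mathcal L_n$ be the field generated by $K_1$, $K_2$ and the derivatives of $K_3$ of order at most $n$. Its transcendence degree is at most $2+(n+1)(n+2)/2$.

Suppose that the union of the fields $\mathcal L_n$ is $\mathcal K$. Then $J_1,\dots,J_4\in\mathcal L_l$ for some $l$. The operators $D_u,D_v$ are linear combinations of the derivatives with respect to $K_1,K_2$, with coefficients in $\mathcal L_{l+1}$. Hence the invariants (4.1) with $i+j\leq n$ lie in $\mathcal L_{n+l}$. By Theorem 4.1,
$$2+(n+1)(n+2)\leq2+\tfrac12(n+l+1)(n+l+2)$$
for all $n$. This is false for large $n$. $\square$

## 5. Final remarks.

The use of two invariants as variables goes back to Tresse [2]. Coordinates along two invariant direction fields, one of them the Liouville direction, are taken from [4]. There the second direction is fixed by $B_x=3BQ$. We fix it by $P_x=6PQ$ instead, and this choice leads to the identity (3.4). Parametrizing an underdetermined system without integration is the classical problem of Monge, known in control theory as flatness [11].

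The global Lie–Tresse theorem of Kruglikov and Lychagin [12] gives finitely many generators and syzygies for a wide class of pseudogroup actions. Theorem 4.1 shows that for the equations (1.1) the syzygies can be avoided altogether. Evaluating the invariants of [4–6, 8] on (3.14) expresses them through $h$ and $k$, and their syzygies then hold identically.

Theorems 3.3 and 3.4 are by-products of the reduction. Equations with symmetries have been classified by other means in [13, 14], and we claim no novelty for the individual forms in Theorem 3.3. Theorem 3.4 differs from the normal form of [10] in having no residual parameters. Like that normal form, it requires integrating ordinary differential equations.

The invariants (3.8) have higher order than those of [8], and we do not claim that their order is the least possible for free generators. Bounds on the order needed for classification are studied in [15]. Theorem 4.2 concerns Tresse derivatives only, and with other invariant derivations fewer generators may suffice. Equations with $F=0$, among them the Painlevé equations, are not treated here.
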